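# A short proof of Veomett's $n/k$ bound for the traveling salesman polytope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veomett proved that the $k$-th level of a semidefinite hierarchy approximates the symmetric traveling salesman polytope on $n$ cities within a factor $n/k+10/n$, for $n\ge 9$ and $k\le n/2$. We give a one-page proof from the definitions, using the 2-opt inequality and a union bound. It gives the factor $n/k$, with no error term, for all $n\ge3$ and $1\le k\le n$. In an independent final section we show that the order $n/k$ is optimal, which answers a question of Veomett.

## 1. Introduction

Let $n\ge3$, and let $X$ be the set of *tours* (Hamiltonian cycles) of $K_n$. We identify a tour with its edge set and with its incidence vector $x=(x_e)\in\{0,1\}^{\binom n2}$. The symmetric traveling salesman polytope is $T_n=\operatorname{conv}X$. For a function $g$ on $X$, write
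$$\operatorname{avg}(g)=\frac1{|X|}\sum_{x\in X}g(x).$$

A function on $X$ is *linear* if it has the form $f(x)=\sum_e w_ex_e$ with real weights $w_e$. Constants are linear, because every tour has $n$ edges. By symmetry, every coordinate of the barycenter $Z$ of $X$ equals $2/(n-1)$. Hence
$$\operatorname{avg}(f)=f(Z)=\frac2{n-1}\sum_e w_e. \tag{1}$$

Following a construction of Barvinok (see [1]), Veomett [7] studied the sets
$$
\begin{aligned}
Q&=\{f\text{ linear}:\ \operatorname{avg}(f)=1,\ \ f\ge0\text{ on }X\},\\
P_k&=\{f\text{ linear}:\ \operatorname{avg}(f)=1,\ \ \operatorname{avg}(fh^2)\ge0\text{ for all polynomials }h\text{ of degree}\le k\},\\
P_k^\circ&=\{t\in\operatorname{aff}X:\ f(t)\ge0\text{ for all }f\in P_k\}.
\end{aligned}
$$
The set $Q$ is the polar of $T_n$, up to a reflection and a translation, and $P_k$ is a semidefinite relaxation of it. We write $\mathbf 1$ for the constant function $1$.

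**Theorem 1.** *For all $n\ge3$ and $1\le k\le n$,*
$$Q-\mathbf 1\ \subseteq\ P_k-\mathbf 1\ \subseteq\ \frac nk\,(Q-\mathbf 1) \tag{2}$$
*and*
$$P_k^\circ-Z\ \subseteq\ T_n-Z\ \subseteq\ \frac nk\,(P_k^\circ-Z). \tag{3}$$

### Previous results

Veomett's main theorem [7, Theorem 1.1] and its polar form [7, Theorem 1.2] assert (2) and (3) for $n\ge9$ and $k\le\lfloor n/2\rfloor$, with $n/k$ replaced by $n/k+\alpha_k$ for some $|\alpha_k|\le10/n$.

Her proof fixes an arbitrary tour $y$. It constructs a sum of squares $s$ whose moments $\operatorname{avg}(x_es)$ take exactly two values, one on the edges of $y$ and one on all other edges. The construction uses the $k$-subsets of the maximum matchings of $y$. It treats even and odd $n$ separately, enumerates tours by cases, and simplifies ratios formed from four sums of binomial coefficients and factorials.

Romero and Velasco [6] extended this two-value method to general sums of squares and to other graphs. For $K_n$ and $k\le\lfloor n/2\rfloor$, they improve Veomett's constant to an expression involving a ratio of explicit sums, which they bound by $n/k+10/n$. I know of no other proof of the theorem.

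### What is new

The main contribution is the proof in Section 2, which drops the two-value requirement. We take $y$ to be an *optimal* tour and shift the weights so that it costs $0$. The chords of $y$ of any given span then have nonnegative total weight. So an upper bound on the moments is enough, and a union bound supplies one. The proof needs no matchings, no separate constructions for even and odd $n$, no formulas for numbers of tours, and no error estimate.

Theorem 1 contains Veomett's theorem, with $\alpha_k=0$ and without the restrictions $n\ge9$ and $k\le\lfloor n/2\rfloor$. I do not claim that $n/k$ is smaller than the unsimplified expression in [6].

Section 3 is a supplement, and the proof of Theorem 1 does not use it. It shows that no factor below $(n-3)/(35k)$ is possible.

Some ingredients are borrowed. Testing against monomials supported on a tour, and viewing paths as oriented blocks, both appear in [7]. The 2-opt exchange is classical [2]. Averaging 2-opt inequalities is the standard way to show that a locally optimal tour is no worse than the average tour; see [4, 5].

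## 2. Proof of Theorem 1

The theorem follows from one fact: keeping $k$ random edges of an optimal tour gains, in expectation, at least a fraction $k/n$ of its advantage over the average tour.

**Lemma 2.** *Let $f$ be linear, let $y$ minimize $f$ on $X$, and let $1\le k\le n$. Choose a uniformly random set $I$ of $k$ edges of $y$, and then a uniformly random tour $\xi$ containing $I$. Then*
$$\mathbb E f(\xi)\ \le\ \frac kn\,f(y)+\Big(1-\frac kn\Big)\operatorname{avg}(f).$$

**Proof.** Write $f(x)=\sum_e w_ex_e$ and put $r=n-k$. Subtracting a constant from $f$, we may assume that $f(y)=0$, so that $f\ge0$ on $X$. We must show that $\mathbb Ef(\xi)\le\frac rn\operatorname{avg}(f)$. If $r\le1$, then $\xi=y$ and this is clear. So let $r\ge2$.

Label the cities by $\mathbb Z/n\mathbb Z$ in their order along $y$. For $1\le d\le n/2$, say that the edges $\{i,i+d\}$ have *span* $d$, and let $W_d$ be their total weight. Thus $W_1=f(y)=0$.

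*Step 1: $W_d\ge0$ for $d\ge2$.* Reversing the segment $i+1,\dots,i+d$ of $y$ gives another tour (a 2-opt exchange). Since $y$ is optimal,
$$w_{i,\,i+d}+w_{i+1,\,i+d+1}\ \ge\ w_{i,\,i+1}+w_{i+d,\,i+d+1}.$$
Sum over all $i$. The left side becomes a positive multiple of $W_d$, and the right side becomes $2W_1=0$.

*Step 2: an edge outside $y$ lies in $\xi$ with probability at most $\frac rn\cdot\frac2{n-1}$.* Cut each of the $r$ edges of $y\setminus I$ at its midpoint. This leaves $r$ paths, some possibly containing just one city, and each path has two loose half-edges. Arrange the paths in a uniformly random cyclic order, orient them independently and uniformly, and join consecutive loose half-edges.

This procedure generates $\xi$, because every tour containing $I$ arises from the same number of arrangements: there are two choices of direction for the tour, and two orientations for each one-city path. A given loose half-edge is never joined to its own path. By symmetry, it is joined to each of the $2(r-1)$ loose half-edges of the other paths with equal probability.

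Now let $\{u,v\}\notin y$. This edge lies in $\xi$ only if one of the two half-edges of $y$ at $u$ is joined to one of the two at $v$. Each of these four pairs comes from two distinct edges of $y$, and both of those edges are cut with probability $\frac{r(r-1)}{n(n-1)}$. By the union bound,
$$\Pr\big(\{u,v\}\in\xi\big)\ \le\ 4\cdot\frac{r(r-1)}{n(n-1)}\cdot\frac1{2(r-1)}\ =\ \frac rn\cdot\frac2{n-1}.$$

*Step 3: conclusion.* The distribution of $\xi$ is invariant under the rotation $i\mapsto i+1$. So all edges of span $d$ lie in $\xi$ with the same probability $p_d$. By $W_1=0$, Steps 1 and 2, and (1),
$$\mathbb Ef(\xi)=\sum_{d\ge2}p_dW_d\ \le\ \frac rn\cdot\frac2{n-1}\sum_{d\ge2}W_d=\frac rn\operatorname{avg}(f).\qquad\blacksquare$$

**Proof of Theorem 1.** Clearly $Q\subseteq P_k$. Let $f\in P_k$, and take $y$, $I$ and $\xi$ as in Lemma 2. The monomial $h=\prod_{e\in I}x_e$ has degree $k$, and $h^2$ is the indicator function of the tours containing $I$. So $\operatorname{avg}(fh^2)\ge0$ says that $\mathbb E[f(\xi)\mid I]\ge0$. By Lemma 2 and the minimality of $y$, every $x\in X$ satisfies
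$$1+\frac kn\big(f(x)-1\big)\ \ge\ \frac kn f(y)+1-\frac kn\ \ge\ \mathbb Ef(\xi)\ \ge\ 0. \tag{4}$$
Thus the linear function $\mathbf 1+\frac kn(f-\mathbf 1)$ is nonnegative on $X$ and has average $1$. It therefore lies in $Q$, which proves (2).

The left side of (4) equals $f\big(Z+\frac kn(x-Z)\big)$. Hence $Z+\frac kn(x-Z)\in P_k^\circ$ for every $x\in X$, and convexity gives the second inclusion in (3).

Finally, let $t\in\operatorname{aff}X\setminus T_n$. By separation, some affine function is positive on $X$ and negative at $t$. Scaled to have average $1$, it belongs to $Q\subseteq P_k$, so $t\notin P_k^\circ$. This gives the first inclusion in (3). $\blacksquare$

## 3. Supplement: the order $n/k$ is optimal

Veomett [7, Section 3] asked whether the factor $n$ for $k=1$ can be replaced by a much smaller one. Her analysis of the subtour elimination constraints suggested $\sqrt n$ as a possibility. The answer is no. I have not found the following bound in the literature.

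**Proposition 3.** *If $a>0$ and $P_k-\mathbf 1\subseteq a(Q-\mathbf 1)$, then $a\ge\dfrac{n-3}{35k}$.*

**Proof.** Let $H$ be the space of functions on $X$ given by polynomials of degree at most $k$, with inner product $\langle g,h\rangle=\operatorname{avg}(gh)$. Each transposition $\tau$ of two cities acts on $H$, by relabeling, as a self-adjoint isometry. As in the analysis of random transpositions [3], we use the fact that
$$L=\sum_\tau(\mathrm{Id}-\tau)$$
commutes with all relabelings. This holds because conjugation permutes the transpositions.

Let $\lambda$ be an eigenvalue of $L$ on $H$, and let $\Pi$ be the orthogonal projection onto its eigenspace. Since $\Pi$ is a polynomial in $L$, it also commutes with relabelings. Monomials of degree at most $k$ span $H$, so $g=\Pi m\ne0$ for some such monomial $m$.

The monomial $m$ involves at most $2k$ cities. Hence all but at most $2k(n-1)$ transpositions fix $m$, and these also fix $g$. Each of the others contributes at most $2\|g\|^2$ to $\langle g,Lg\rangle=\lambda\|g\|^2$. So $\lambda\le4k(n-1)$, and for every $h\in H$,
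$$\sum_\tau\|h-\tau h\|^2=2\langle h,Lh\rangle\le8k(n-1)\|h\|^2. \tag{5}$$

Label the cities by $\mathbb Z/n\mathbb Z$ along a fixed tour $y$. Let $N(x)=\sum_v x_{v,v+1}$ be the number of edges that $x$ shares with $y$, and put $\mu=\operatorname{avg}(N)=2n/(n-1)\le3$.

For cities $u,v$ with $u\ne v+1$, let $\tau$ swap $u$ and $v$, with $\tau$ the identity if $u=v$. Multiply the inequality $h^2\le2(\tau h)^2+2(h-\tau h)^2$ by $x_{v,v+1}$ and average. Relabeling by $\tau$ in the first term and using $x_{v,v+1}\le1$ in the second, we get
$$\operatorname{avg}(x_{v,v+1}h^2)\le2\operatorname{avg}(x_{u,v+1}h^2)+2\|h-\tau h\|^2 .$$
Sum over all such pairs $(u,v)$ and divide by $n-1$. We have $\sum_{u\ne v+1}x_{u,v+1}=2$ on $X$, and each transposition occurs at most twice. So (5) gives
$$\operatorname{avg}(Nh^2)\le(2\mu+32k)\operatorname{avg}(h^2)\qquad\text{for all }h\in H.$$
Therefore the linear function
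$$f=\frac{2\mu+32k-N}{\mu+32k},$$
which has average $1$, lies in $P_k$. Every function in $a(Q-\mathbf 1)$ is at least $-a$ on $X$. Since $N(y)=n$,
$$a\ \ge\ 1-f(y)=\frac{n-\mu}{\mu+32k}\ \ge\ \frac{n-3}{35k}.\qquad\blacksquare$$
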